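\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Cs}{\mathcal C}
\newcommand{\Ds}{\mathcal D}
\newcommand{\Ns}{\mathcal N}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Lb}{\mathbf L}
\newcommand{\Kb}{\mathbf K}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\MOD}{\mathrm{MOD}}
\newcommand{\NUM}{\mathrm{NUM}}
\newcommand{\AMT}{\mathrm{AMT}}
\newcommand{\GR}{\mathrm{GR}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Adding modular predicates: The exact range of the\\ transfer theorem for separation and covering}
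\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place and Zeitoun proved that covering for a class of regular languages enriched with the successor relation reduces to covering for the class itself. They asked for a similar theorem for modular predicates. We determine which combinations of these two enrichments admit one.

When the successor is present, we give a single reduction for finite and infinite words and for any decidable set of moduli. It needs neither quotients nor erasing morphisms. Its delay is optimal for finite words, and quadratic instead of exponential for infinite words. Without the successor, no such theorem exists: we construct a variety of star-free languages with decidable covering whose enrichment by modular predicates has undecidable membership. This also answers a question of Dartois and Paperman.
\end{abstract}

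\section{Introduction}

\noindent\textbf{Context.} Three decision problems are commonly attached to a class $\Cs$ of regular languages. \emph{Membership} asks whether a given language is in $\Cs$. \emph{Separation} asks whether some language of $\Cs$ contains one given language and avoids another. \emph{Covering} extends separation to several input languages.

Classes defined by logic come in families. From a fragment that uses only the linear order, one gets stronger ones by allowing the successor relation, or the modular predicates ``$x\equiv i \bmod d$''. On languages, these operations are the \emph{enrichments} $\Cs\circ\SU$ and $\Cs\circ\MOD$. Each position is tagged with information on the preceding prefix (its last letters, or its length modulo an integer), and a language of $\Cs$ reads the tagged word. A \emph{transfer theorem} says that decidability passes from $\Cs$ to its enrichment, for all $\Cs$ with mild closure properties. It usually rests on a \emph{delay}: a computable bound on how much tagging is useful for a given input.

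\head{State of the art.} The delay theorem for the successor is due to Straubing~\cite{Str} and Tilson~\cite{Til}. It does not yield a transfer theorem for membership~\cite{Aui}, but Steinberg~\cite{Ste} obtained one for pointlike sets, that is, for covering in varieties. His delay is at most the size of the input semigroup. Place and Zeitoun~\cite{PZ} removed closure under complement and treated infinite words. For finite words, their theorem applies to nontrivial lattices closed under right quotients and inverse morphisms, with delay $2|M|$ for an input monoid $M$. For infinite words, their delay is $2^{3|S_+|+1}$ for an input $\omega$-semigroup $(S_+,S_\omega)$. The theorem applies whenever covering is solved for a new class, as recently announced for all integer levels of the dot-depth hierarchy~\cite{DD}.

The conclusion of~\cite{PZ} asks for an analogue for $\Cs\circ\MOD$. Place, Ramanathan and Weil~\cite{PRW} proved one over finite words for classes that already have the successor, and left the general case open. Dartois and Paperman~\cite{DP} had asked whether the product with $\MOD$ preserves decidable membership, and whether a sufficient modulus can always be computed. Positive answers are known in many particular cases~\cite{CPS,DP,PZgr}. Other semidirect products are known not to preserve decidable membership~\cite{Rho,AS}.

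\head{Contributions.} We first strengthen the reduction theorems of~\cite{PZ}.
\begin{itemize}
\item The only hypotheses left are that $\Cs$ contains $\emptyset$ and is closed under inverse \emph{non-erasing} morphisms. Any decidable set of moduli may be added together with the successor.
\item For finite words, the delay becomes $|M|-1$, which is optimal (Theorem~\ref{thm:fin}). For varieties, a bound of this size is already in~\cite{Ste}.
\item For infinite words, the delay drops from exponential to quadratic (Theorem~\ref{thm:inf}). The reduction for modular predicates is new in this setting.
\end{itemize}
One would like to drop the successor from these statements. Our main result shows that this is impossible.
\begin{itemize}
\item There is a variety $\Cs$ of star-free languages, finite and computable on each alphabet, such that membership is undecidable for $\Cs\circ\MOD$ (Theorem~\ref{thm:neg}). The same variety rules out transfer theorems for letter counting and for group languages, even with the successor.
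\item Consequently, enrichment by suffixes and moduli preserves decidable covering \emph{if and only if} the suffix length is unbounded or the set of moduli is finite (Corollary~\ref{cor:range}).
\end{itemize}

Several ingredients are borrowed. Inserting idempotents at repetitions inside a window is the idea behind all the delay theorems above; see also~\cite{CNT}. Using the eventual periodicity of $\alpha(A^i)$ to adjust lengths comes from~\cite{DP,PRW}. The walls of Section~\ref{sec:inf} are markers in the spirit of Krieger~\cite{Kri}. Identities built on long cycles are classical in finite basis problems~\cite{Vol}, and families of identities have long been used to prove undecidability~\cite{Rho,Aui}.

\head{Organization of the paper.} Section~\ref{sec:pre} fixes the terminology. Sections~\ref{sec:fin} and~\ref{sec:inf} contain the reductions for finite and infinite words. Section~\ref{sec:neg} contains the counterexample and the classification.

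\section{Preliminaries}\label{sec:pre}

\subsection{Classes and decision problems}

Positions in a word start at $0$, and $w[i,j)$ is the factor occupying positions $i,\dots,j-1$. A \emph{class} $\Cs$ assigns to each finite alphabet $A$ a set $\Cs(A)$ of regular languages. Classes of $\omega$-languages are defined in the same way. A morphism is \emph{non-erasing} if it maps no letter to $\varepsilon$. We call $\Cs$ \emph{admissible} if every $\Cs(A)$ contains $\emptyset$ and $\Cs$ is closed under inverse images by non-erasing morphisms. A \emph{variety} is a class closed under Boolean operations, quotients and all inverse morphisms.

Let $L$ be a language and $\Lb$ a finite multiset of languages. The pair $(L,\Lb)$ is \emph{$\Cs$-coverable} if there is a finite set $\Kb\subseteq\Cs(A)$ whose union contains $L$ and such that each $K\in\Kb$ is disjoint from some member of $\Lb$. The covering problem asks this for regular inputs. Membership reduces to separation. If $\Cs$ is closed under finite unions, separation is the case $|\Lb|=1$ of covering.

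\subsection{Enrichment}

We use the definitions of~\cite{PZ}. Let $\Pb$ be a finite partition of $A^*$, and write $[u]$ for the class of $u$. Put
\[
\delta_\Pb(u,a_1\cdots a_\ell)=([u],a_1)([ua_1],a_2)\cdots([ua_1\cdots a_{\ell-1}],a_\ell),\qquad \tau_\Pb(w)=\delta_\Pb(\varepsilon,w).
\]
The map $\tau_\Pb$ extends to $\omega$-words. Given classes $\Cs$ and $\Ds$, the class $\Cs\circ\Ds$ consists of the languages
\[
\bigcup_{P\in\Pb}\bigl(P\cap\tau_\Pb^{-1}(H_P)\bigr),
\]
where $\Pb$ is a finite partition into languages of $\Ds$ and all $H_P$ are in $\Cs(\Pb\times A)$. If $\Cs$ is a class of $\omega$-languages, $\Cs\circ\Ds$ consists of the $\omega$-languages $\tau_\Pb^{-1}(H)$ with $H\in\Cs(\Pb\times A)$.

When $\Cs$ is admissible, $\Pb$ may be replaced by any finer partition, since the two taggings differ by a letter-to-letter morphism. Hence $\Cs\circ\Ds$ is closed under union if $\Cs$ is and $\Ds$ is a Boolean algebra.

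\subsection{Suffixes and moduli}

For $k\ge0$ and $d\ge1$, write $u\sim_{k,d}v$ if $|u|\equiv|v|\pmod d$ and either $u=v$, or $u$ and $v$ have length at least $k$ and the same last $k$ letters. This is a right congruence of finite index. Let $\Pb_{k,d}$ be its set of classes, $\tau_{k,d}$ and $\delta_{k,d}$ the associated maps, and $\Ns_{k,d}$ the class of all unions of $\sim_{k,d}$-classes.

A \emph{set of moduli} is a nonempty set $\Delta$ of positive integers closed under divisors and least common multiples. For $k\in\N\cup\{\infty\}$, let $\Ns_{k,\Delta}$ be the union of the classes $\Ns_{k',d}$ with $k'\le k$ finite and $d\in\Delta$. We write
\[
\SU_k=\Ns_{k,1},\quad \MOD_d=\Ns_{0,d},\quad \SU=\bigcup_k\SU_k,\quad \MOD=\bigcup_d\MOD_d,\quad \NUM=\bigcup_{k,d}\Ns_{k,d}.
\]
Thus $\NUM$-enrichment adds both the successor and the modular predicates.

Finally, $\GR$ is the class of languages recognized by finite groups. The class $\AMT_d$ consists of the languages determined by the number of occurrences of each letter modulo $d$, and $\AMT=\bigcup_d\AMT_d$. The Boolean algebra generated by $\Ds$ and $\Ds'$ is written $\Ds\vee\Ds'$.

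\section{The reduction for finite words}\label{sec:fin}

\subsection{Statement}

Let $\alpha:A^*\to M$ be a morphism into a finite monoid with $|M|\geq2$. The sequence of sets $\alpha(A^i)$ is ultimately periodic. Its least ultimate period $\pi$ is computable, and we call it the \emph{period} of $\alpha$.

\begin{theorem}\label{thm:fin}
Let $\Cs$ be an admissible class and $\Delta$ a set of moduli. Let $n=|M|-1$, let $d_0$ be the largest divisor of $\pi$ in $\Delta$, and let $\tau=\tau_{n,d_0}$. If $L$ and all members of $\Lb$ are recognized by $\alpha$, the following are equivalent:
\begin{enumerate}
\item $(L,\Lb)$ is $(\Cs\circ\Ns_{\infty,\Delta})$-coverable.
\item $(L,\Lb)$ is $(\Cs\circ\Ns_{n,d_0})$-coverable.
\item For every $P\in\Pb_{n,d_0}$, the pair $\bigl(\tau(L\cap P),\{\tau(L'\cap P)\mid L'\in\Lb\}\bigr)$ is $\Cs$-coverable.
\end{enumerate}
The same equivalences hold for separation.
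\end{theorem}

The languages in the third item are effectively regular, because $\tau$ is computed by a finite transducer. So the theorem is an effective reduction whenever $\Delta$ is decidable. The choice $\Delta=\{1\}$ gives $\Cs\circ\SU$.

\begin{remark}
The alphabet in the third item has exponential size. Under the stronger hypotheses of~\cite{PZ}, the polynomial alphabet of well-formed words used there remains preferable for complexity bounds.
\end{remark}

\begin{remark}[Optimality]
Neither parameter can be lowered. Take $\Cs=\Sigma_1(<)$, whose languages are closed under appending letters. If $i\ge k$, every language of $\Cs\circ\Ns_{k,d}$ that contains $a^i$ also contains $a^{i+d}$.

The languages $\{a^{m-2}\}$ and $a^{m-1}a^*$ are recognized by a monoid of size $m$. They are separated in $\Cs\circ\SU_{m-1}$, but in no class $\Cs\circ\Ns_{m-2,d}$. Likewise, $(a^\pi)^*$ is recognized by a morphism of period $\pi$, and it is separable from its complement in $\Cs\circ\Ns_{k,d}$ only if $\pi$ divides $d$.
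\end{remark}

The proof uses a notion that will also serve for $\omega$-words. Let $E$ be the set of idempotents of $\alpha(A^+)$. An \emph{insertion rule} is a partial map $\sigma:A^+\to E$. The words in its domain are called \emph{cuts}. An \emph{expansion} of a word $w$ is obtained by inserting, after each prefix $u$ of $w$ that is a cut, some word with image $\sigma(u)$.
\begin{itemize}
\item The rule is \emph{neutral} if every expansion of a word $w$ has image $\alpha(w)$.
\item It has \emph{delay} $n$ if the following holds whenever $u,v$ have length at least $n$ and the same last $n$ letters. Both words have a prefix that is a cut, and their longest such prefixes $u',v'$ satisfy $\sigma(u')=\sigma(v')$, $u=u'x$ and $v=v'x$ for one and the same word $x$.
\end{itemize}

\begin{proposition}\label{prop:rule}
There is a neutral insertion rule with delay $|M|-1$.
\end{proposition}

\begin{proposition}\label{prop:T}
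Let $\sigma$ be a neutral rule with delay $n$, and let $\Cs$ be admissible. Let $k\ge0$, $d\ge1$ and $d_0=\gcd(d,\pi)$. There is a map $T:A^*\to A^*$ such that:
\begin{enumerate}
\item $\alpha(T(w))=\alpha(w)$ for all $w$;
\item $T^{-1}(K)\in\Cs\circ\Ns_{n,d_0}$ for all $K\in(\Cs\circ\Ns_{k,d})(A)$.
\end{enumerate}
\end{proposition}

We first derive Theorem~\ref{thm:fin}. The implication $(2)\Rightarrow(1)$ is clear. For the converse, let $\Kb$ witness~(1). It lies in $\Cs\circ\Ns_{k,d}$ for some $k$ and some multiple $d\in\Delta$ of $d_0$. Then $\gcd(d,\pi)=d_0$, and the two propositions provide a map $T$. Every language recognized by $\alpha$ is its own inverse image under $T$. Hence $\{T^{-1}(K)\mid K\in\Kb\}$ witnesses~(2).

If $\Kb$ witnesses~(2), write each $K\in\Kb$ as $\bigcup_P(P\cap\tau^{-1}(K_P))$. Then $\{K_P\mid K\in\Kb\}$ witnesses~(3) for $P$. Conversely, if $\mathbf H_P$ witnesses~(3) for each $P$, the languages $P\cap\tau^{-1}(H)$ with $H\in\mathbf H_P$ witness~(2). They belong to the enrichment because $\emptyset\in\Cs$. For separation, apply the same arguments to a single separator; in the last step, take the union over $P$.

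\subsection{Construction of the rule}

Call a nonempty word $v$ \emph{stable} if $\alpha(v)e=\alpha(v)$ for some $e\in E$. We fix one such idempotent $e_v$ for each stable word $v$.

\begin{fact}\label{fct:stable}
Every word of length $|M|-1$ has a stable prefix.
\end{fact}
\begin{proof}
The word has $|M|$ prefixes. If two of them, $u$ and $ux$, have the same image, then $ux$ is stabilized by the idempotent power of $\alpha(x)$. Otherwise every element of $M$ is the image of a prefix, and so some prefix has an image $e\in E$. If this prefix is nonempty, it is stable. If it is empty, then $e=1$ and all nonempty words are stable.
\end{proof}

\head{Proof of Proposition~\ref{prop:rule}.} A stable word is \emph{minimal} if none of its proper factors is stable. A word $u$ has at most one minimal stable suffix $v$. If it has one, we put $\sigma(u)=e_v$. Then $\alpha(u)\sigma(u)=\alpha(u)$ for every cut $u$, and neutrality follows by induction on the length.

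Now let $|u|\ge|M|-1$. By Fact~\ref{fct:stable}, a minimal stable word occurs within the last $|M|-1$ letters of $u$. Two distinct occurrences of minimal stable words are never nested, so the occurrence that ends last also starts last. It therefore lies within these last letters, which determine where it ends and which word it is. \qed

\subsection{From a rule to a transducer}

\head{Proof of Proposition~\ref{prop:T}: definition of $T$.} For $e\in E$, fix a word $\hat e$ with image $e$ whose length is at least $k$ and a multiple of $d$. The idempotent $e$ lies in $\alpha(A^i)$ for arbitrarily large multiples $i$ of $\pi$, hence for all large ones. Modulo $d$, these integers range over all multiples of $d_0$. So for every multiple $j$ of $d_0$ in $\Z/d\Z$, we can fix a word $y_{e,j}$ that has image $e$, has length $j$ modulo $d$, and ends with $\hat e$.

Put $T(\varepsilon)=\varepsilon$ and
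\[
T(ua)=\begin{cases}T(u)\,a&\text{if $ua$ is not a cut,}\\ T(u)\,a\,y_{\sigma(ua),j}&\text{if $ua$ is a cut.}\end{cases}
\]
In the second case, $j$ is chosen so that $|T(ua)|$ is congruent modulo $d$ to the remainder of $|ua|$ in $\{0,\dots,d_0-1\}$. This is possible since $|T(u)|\equiv|u|\pmod{d_0}$ by induction. The word $T(w)$ is an expansion of $w$, which proves the first item.

\head{Proof of Proposition~\ref{prop:T}: second item.} We claim that
\begin{equation}\label{eq:sync}
u\sim_{n,d_0}v\quad\Longrightarrow\quad T(u)\sim_{k,d}T(v).
\end{equation}
If $u\ne v$, write $u=u'x$ and $v=v'x$ as in the definition of the delay, and let $e=\sigma(u')=\sigma(v')$. We have $|u'|\equiv|v'|\pmod{d_0}$. Thus $T(u')$ and $T(v')$ have the same length modulo $d$, and both end with $\hat e$. Since $T(u)=T(u')x$ and $T(v)=T(v')x$, the claim follows.

The $\sim_{n,d_0}$-class $P$ of $u$ and the letter $a$ determine whether $ua$ is a cut, and its idempotent. By~\eqref{eq:sync} they also determine $j$. Hence $T(ua)=T(u)\,z_{P,a}$ for a nonempty word $z_{P,a}$ that depends only on $P$ and $a$. Define a non-erasing morphism $\beta$ by
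\[
\beta(P,a)=\delta_{k,d}(T(u),z_{P,a})\qquad\text{for any }u\in P.
\]
It is well defined by~\eqref{eq:sync}, and induction gives $\tau_{k,d}(T(w))=\beta(\tau_{n,d_0}(w))$.

Let $K=\bigcup_Q(Q\cap\tau_{k,d}^{-1}(H_Q))$, and let $Q(P)$ be the $\sim_{k,d}$-class containing $T(P)$. Then
\[
T^{-1}(K)=\bigcup_{P\in\Pb_{n,d_0}}\bigl(P\cap\tau_{n,d_0}^{-1}(\beta^{-1}(H_{Q(P)}))\bigr),
\]
which belongs to $\Cs\circ\Ns_{n,d_0}$. \qed

\section{The reduction for $\omega$-words}\label{sec:inf}

\subsection{Statement}

Let $\alpha:(A^+,A^\omega)\to(S_+,S_\omega)$ be a morphism into a finite $\omega$-semigroup (see~\cite{PP}). Let $M$ be $S_+$ with an identity adjoined, and let $m=|M|=|S_+|+1$. The period $\pi$, the set $E$ and stable words are those of the induced morphism $A^*\to M$.

\begin{theorem}\label{thm:inf}
Let $\Cs$ be an admissible class of $\omega$-languages and $\Delta$ a set of moduli. Let $n=m^2+6m$, let $d_0$ be the largest divisor of $\pi$ in $\Delta$, and let $\tau=\tau_{n,d_0}$. If $L$ and all members of $\Lb$ are recognized by $\alpha$, the following are equivalent:
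\begin{enumerate}
\item $(L,\Lb)$ is $(\Cs\circ\Ns_{\infty,\Delta})$-coverable.
\item $(L,\Lb)$ is $(\Cs\circ\Ns_{n,d_0})$-coverable.
\item $(\tau(L),\{\tau(L')\mid L'\in\Lb\})$ is $\Cs$-coverable.
\end{enumerate}
The same equivalences hold for separation.
\end{theorem}

For instance, separation over $\omega$-words is decidable for $\mathrm{FO}(<)$~\cite{PZfo} and for $\Sigma_2(<)$ and $\Sigma_3(<)$~\cite{PPZ}. It is therefore decidable for the $\NUM$-enrichments of these classes.

\begin{remark}
Avoiding erasing morphisms matters here. The inverse image of $\{a^\omega\}$ under the morphism that erases $b$ is the set of words with infinitely many $a$'s, which is not in $\Sigma_2(<)$.
\end{remark}

Expansions make sense for $\omega$-words. We call a rule \emph{$\omega$-neutral} if all expansions of each $\omega$-word have the same image as that word.

\begin{proposition}\label{prop:irule}
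There is an $\omega$-neutral insertion rule with delay $m^2+6m$.
\end{proposition}

Theorem~\ref{thm:inf} follows from this proposition. Build $T$ and $\beta$ from the rule as in Section~\ref{sec:fin}, and extend $T$ to $\omega$-words by taking limits. Then $T$ preserves $\alpha$, and $T^{-1}(\tau_{k,d}^{-1}(H))=\tau^{-1}(\beta^{-1}(H))$ for every $\omega$-language $H$. This gives $(1)\Rightarrow(2)$ as before. The other implications are immediate from the definitions.

\subsection{Construction of the rule}

The difficulty is that an insertion is absorbed by the letters just before it, and these may be altered by the previous insertion. In an infinite word this dependency can go on forever. We break it with walls.

\head{Proof of Proposition~\ref{prop:irule}: definition of $\sigma$.} Fix a word $w$, and identify a position $p$ with the prefix $w[0,p)$. For $p\ge3m$, let $\lambda(p)=w[p-3m,p-m)$. We order these words of length $2m$ lexicographically. A position $p\ge4m$ is a \emph{wall} if
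\[
\lambda(p)<\lambda(q)\ \text{ for }p-m\le q<p\qquad\text{and}\qquad\lambda(p)\le\lambda(q)\ \text{ for }p<q\le p+m.
\]
This depends only on $w[p-4m,p)$. Two distinct walls are more than $m$ apart.

Let $r=m^2+4m$. There are two kinds of cuts $p$, and each comes with a \emph{context}, which is a factor $w[i,p)$.
\begin{itemize}
\item Suppose that $p\ge r$ and that $w[p-r,p)$ has a period at most $m$. Let $\ell$ be its least period and $x=w[p-\ell,p)$. Then $p$ is a cut, $\sigma(p)$ is the idempotent power of $\alpha(x)$, and the context is $x^m$.
\item Otherwise, $p$ is a cut if there is a stable factor $v=w[i,p)$ with $|v|<m$ and with no wall strictly between $i$ and $p$. The context is the shortest such $v$, and $\sigma(p)=e_v$.
\end{itemize}
In both cases the context $v=w[i,p)$ satisfies:
\begin{equation}\label{eq:ctx}
\alpha(v)\sigma(p)=\alpha(v),\quad\text{and no wall lies strictly between $i$ and $p$.}
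\end{equation}
For cuts of the first kind, the equality holds because $\alpha(x)^m$ lies in a subgroup of $M$. Moreover, $\lambda(q-\ell)=\lambda(q)$ whenever $p-m\ell<q<p$, so such a position $q$ is not a wall.

\head{Proof of Proposition~\ref{prop:irule}: the delay.} For $p\ge r$, the factor $w[p-r,p)$ determines whether $p$ is a cut, and the value $\sigma(p)$. It therefore suffices to show that every open interval $(i,i+2m)$ contains a cut, as this gives delay $r+2m$.

Let $i'$ be the wall in $(i,i+m)$ if there is one, and let $i'=i$ otherwise. There is no wall in $(i',i'+m)$. By Fact~\ref{fct:stable}, some factor $w[i',p)$ with $p<i'+m$ is stable. This $p$ is a cut of one kind or the other.

\head{Proof of Proposition~\ref{prop:irule}: neutrality.} Let $w\in A^\omega$. Suppose first that $w$ has infinitely many walls. Split $w$ into finite blocks at the walls, and attach an insertion made at a wall to the block that ends there. By~\eqref{eq:ctx}, the context of each insertion lies inside its own block. By induction along the block, the insertions do not change its image. The infinite product is therefore unchanged.

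Suppose now that there are finitely many walls. Let $\lambda_0$ be the least word that equals $\lambda(p)$ for infinitely many $p$. If $p$ is large and $\lambda(p)=\lambda_0$, then $p$ is not a wall, which forces $\lambda(q)=\lambda_0$ for some $q\in[p-m,p)$. So $\lambda_0$ has a period $\ell_0\le m$, and eventually its consecutive occurrences overlap in at least $m$ letters. Hence some suffix $w[p_0-r,\infty)$ has period $\ell_0$.

Every $p>p_0$ is then a cut of the first kind. The period $\ell$ used at $p$ is a period of this whole suffix, because $w[p-r,p)$ contains all its factors of length $\ell+1$. By~\eqref{eq:ctx}, the insertions up to $p_0$ do not change the image of $w[0,p_0)$. Each later insertion may be replaced by a power of the corresponding word $x$ that has the same image. Inserting whole periods into a periodic $\omega$-word leaves it unchanged, so the expansion has image $\alpha(w)$. \qed

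\section{Modular predicates without successor}\label{sec:neg}

\subsection{Main theorem}

\begin{theorem}\label{thm:neg}
There is a variety $\Cs$ of star-free languages such that $\Cs(A)$ is finite and computable from $A$, and such that $(\Cs\circ\Ds)$-membership is undecidable for every Boolean algebra $\Ds$ satisfying one of these conditions:
\begin{enumerate}
\item[(a)] $\MOD_d\subseteq\Ds$ for infinitely many $d$, and $\Ds\subseteq\SU_k\vee\GR$ for some $k\in\N$;
\item[(b)] $\AMT_d\subseteq\Ds$ for infinitely many $d$, and $\Ds\subseteq\SU\vee\GR$.
\end{enumerate}
\end{theorem}

Covering is decidable for $\Cs$ by exhaustive search, and hence for $\Cs\circ\NUM$ by Theorem~\ref{thm:fin}. The class $\Cs\circ\MOD$ lies between these two, yet all three problems are undecidable for it. They are also undecidable for the enrichments of $\Cs$ by $\AMT$, $\GR$, $\SU\vee\AMT$ and $\SU\vee\GR$.

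In algebraic terms, the semidirect product with $\MOD$ does not preserve decidability of pseudovarieties, which answers the question in~\cite{DP}. Nor can a sufficient modulus be computed from the input, since membership in $\Cs\circ\MOD_d$ is decidable uniformly in $d$.

\begin{corollary}\label{cor:range}
Let $k\in\N\cup\{\infty\}$ and let $\Delta$ be a decidable set of moduli. The following are equivalent:
\begin{enumerate}
\item $k=\infty$ or $\Delta$ is finite.
\item $\Cs\mapsto\Cs\circ\Ns_{k,\Delta}$ preserves decidable covering for all admissible classes of languages.
\item It does so for all varieties of star-free languages.
\item It does so for all admissible classes of $\omega$-languages.
\end{enumerate}
\end{corollary}

\begin{proof}
If $k=\infty$, Theorems~\ref{thm:fin} and~\ref{thm:inf} give the other items. If $k$ and $\Delta$ are finite, then $\Ns_{k,\Delta}=\Ns_{k,\max\Delta}$. We then use only the equivalence $(2)\Leftrightarrow(3)$ of these theorems, whose proof works for any suffix length and modulus. In the remaining case, $\Ns_{k,\Delta}$ satisfies~(a), so the second and third items fail. The fourth fails by Section~\ref{sec:negw}.
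\end{proof}

We now set up the proof of Theorem~\ref{thm:neg}. Fix an effective enumeration of Turing machines by the integers $t\ge3$; they are run on the empty input. Let $B=\{a,b,c\}$ and
\[
I_t=\{0,1,t\},\qquad R_t=b\,(b+ab+a^tb)^*,\qquad L_t=B^*\,c\,R_t\,c\,B^*.
\]
Thus $R_t$ consists of the words over $\{a,b\}$ that begin and end with $b$ and in which the number of $a$'s between any two consecutive $b$'s belongs to $I_t$.

We pad $L_t$ according to $\Ds$. In case~(a), let $A=B$, fix $m>k$ with $\MOD_m\subseteq\Ds$, and let $\dec:A^*\to B^*$ keep the letters whose position is a multiple of $m$. In case~(b), let $A=B\cup\{o\}$ and let $\dec$ erase $o$. In both cases, put $L'_t=\dec^{-1}(L_t)$. We shall prove that
\[
L'_t\in\Cs\circ\Ds\quad\Longleftrightarrow\quad\text{machine $t$ halts.}
\]

The variety $\Cs$ is defined by equations that describe cycles of length $n$. A fixed monoid cannot distinguish very long cycles from shorter ones, and this keeps $\Cs$ computable. Tagging modulo $d$, however, turns $L_t$ into a language that only reacts to cycles whose length is a multiple of $d$.

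\subsection{The variety}

The \emph{kernel} of a finite semigroup is its least ideal. Surjective morphisms map kernels onto kernels. If the semigroup is aperiodic and $g$ is in its kernel, then $gg=g$ and $ghg=g$ for all $h$.

For $n\ge1$, let $X_n$ consist of a letter $z$ and of letters $r_i,x_i,s_i$ for $i\in\Z/n\Z$. Given $t\ge3$, an \emph{item} is a word
\[
w_{i,j}=r_i\,x_ix_{i+1}\cdots x_{i+j-1}\,s_{i+j}\qquad(i\in\Z/n\Z,\ 0\le j\le2t).
\]
It is \emph{good} if $j\in I_t$, and \emph{bad} otherwise.

Let $M$ be a finite aperiodic monoid and $\theta:X_n^*\to M$ a morphism. Choose $g$ in the kernel of the semigroup generated by the images of the good items. Then choose $e$ in the kernel of the semigroup generated by the elements $\theta(z)\,g\,\theta(w)\,g\,\theta(z)$, for $w$ bad. We say that $M$ \emph{satisfies $\Eq(t,n)$} if, for all such $\theta$, $g$ and $e$,
\begin{equation}\label{eq:main}
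e\,\theta(z)\,g\,\theta(z)\,e=e.
\end{equation}
This property passes to submonoids. It passes to quotients, because $\theta$, $g$ and $e$ can be lifted. It passes to finite products, because they can be projected.

\begin{fact}\label{fct:easy}
If $g\,\theta(w)\,g$ equals $g$, or is a zero of $M$, for some bad item $w$, then~\eqref{eq:main} holds.
\end{fact}
\begin{proof}
In the first case, $\theta(z)g\theta(z)$ is a generator of the semigroup whose kernel contains $e$. In the second, $e$ is the zero.
\end{proof}

\head{Definition of $\Cs$.} A language is in $\Cs$ if it is defined by an $\mathrm{FO}(<)$ sentence of quantifier rank at most $5$, and its syntactic monoid satisfies $\Eq(t,n)$ for all $t,n$ such that machine $t$ does not halt within $n$ steps.

\medskip
It is standard that the languages of rank at most $5$ form a variety with finitely many members on each alphabet, and that these can be computed. Their syntactic monoids are aperiodic. So $\Cs$ is a variety of star-free languages. To compute $\Cs(A)$, it remains to decide the second condition. By the next lemma, only finitely many pairs $(t,n)$ need to be tested: a machine that does not halt within $n$ steps does not halt within $n'\le n$ steps either.

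\begin{lemma}
If $M$ does not satisfy $\Eq(t,n)$, then $t<|M|$, and $M$ does not satisfy $\Eq(t,n')$ for some $n'\le\min(n,|M|^{6(2t+1)})$.
\end{lemma}
\begin{proof}
Let $\theta$ witness the failure. Suppose that $t\ge|M|$. Two of the words $r_{-j}x_{-j}\cdots x_{-1}$, for $0\le j\le t$, have the same image, say those with indices $j<j'$. Appending $x_0\cdots x_{t-j-1}s_{t-j}$ to both shows that the good item $w_{-j,t}$ and the bad item $w_{-j',\,t+j'-j}$ have the same image. This contradicts Fact~\ref{fct:easy}.

Now consider the $n$-periodic sequence of triples $(\theta(r_i),\theta(x_i),\theta(s_i))_{i\in\Z}$. Let $F$ be its set of factors of length $2t+1$. The images of the good items and those of the bad items depend only on $F$. Draw an edge between two elements of $F$ when the last $2t$ entries of the first are the first $2t$ entries of the second. This graph is strongly connected, so it has a closed walk through all vertices of some length $n''$ with $1\le n''\le|F|^2\le|M|^{6(2t+1)}$.

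The walk spells an $n''$-periodic sequence whose set of factors of length $2t+1$ is again $F$. Together with $\theta(z)$, this sequence witnesses the failure of $\Eq(t,n'')$. Take $n'=\min(n,n'')$.
\end{proof}

\subsection{When the machine halts}

A word over $B\times\Z/d\Z$ is \emph{well-formed} if the second component increases by $1$ from each letter to the next. For $d>t$, let $K_{t,d}$ consist of the words that are not well-formed or whose projection to $B^*$ is in $L_t$.

\begin{proposition}\label{prop:key}
The language $K_{t,d}$ is defined by a sentence of rank $5$. Its syntactic monoid satisfies $\Eq(t',n)$ unless $t'=t$ and $d$ divides $n$.
\end{proposition}

Let us use this first. Assume that machine $t$ halts. Choose $d$ larger than $t$ and than the halting time, with $\MOD_{md}\subseteq\Ds$ in case~(a) and $\AMT_d\subseteq\Ds$ in case~(b). In case~(a) this is possible because $\Ds$ is closed under intersection. By the proposition, $K_{t,d}\in\Cs$.

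Let $\Pb$ classify words by their length modulo $md$ in case~(a), and by their number of letters other than $o$ modulo $d$ in case~(b). A tagged letter determines whether $\dec$ keeps it and, if so, its position in the decoded word modulo $d$. So there is a morphism $\psi$ such that $\psi(\tau_\Pb(w))$ is always well-formed and projects to $\dec(w)$. Then
\begin{equation}\label{eq:halt}
L'_t=\tau_\Pb^{-1}\bigl(\psi^{-1}(K_{t,d})\bigr)\in\Cs\circ\Ds.
\end{equation}

\head{Proof of Proposition~\ref{prop:key}: the sentence.} Well-formedness has rank $3$. On well-formed words, we state that there are two positions labeled $c$ such that the factor between them contains no $c$, begins and ends with $b$, and satisfies the following. For any two consecutive $b$'s in it, at positions $p<q$, no position between them has the same second component as $p$, and the second components of $q$ and $p$ differ by an element of $I_t+1$. The first condition says that $q-p-1<d$. The second then says that $q-p-1\in I_t$. Five nested quantifiers suffice.

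\head{Proof of Proposition~\ref{prop:key}: the equations.} Write $K=K_{t,d}$, and let $\equiv$ be its syntactic congruence. Since $K$ is an ideal, it is the zero class of $\equiv$. Suppose that $\Eq(t',n)$ fails for some $\theta$ and $g$; items now refer to $t'$. We lift $\theta$ to a morphism into $(B\times\Z/d\Z)^*$. When comparing words with $R_t$, we ignore second components.

Represent $g$ by a product $G$ of images of good items in which every good item is used. Replacing $G$ by $G^{t+1}$, we may assume that $G$ is empty or longer than $t$. For an item $w$, put $G_w=G\,\theta(w)\,G$. If $w$ is good, then $G_w\equiv G$. If $w$ is bad, Fact~\ref{fct:easy} gives $G_w\not\equiv G$ and $G_w\notin K$.

It follows that $G$ and all the words $G_w$ lie outside $K$, and so they are well-formed. All the words $\theta(r_i),\theta(x_i),\theta(s_i)$ are factors of $G$. Hence $G$ is nonempty, since otherwise $G_w=G$ for every $w$. In particular, for all words $y,y'$, the word $yGy'$ is well-formed if and only if $yG_wy'$ is.

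\smallskip\noindent\emph{Step 1: $G$ is a factor of a word of $R_t$.} Suppose not, and let $w$ be bad. An occurrence of a word of $cR_tc$ cannot contain a copy of $G$ strictly inside it. In $yGy'$, it must therefore lie within $yG$ or $Gy'$. In $yG_wy'$, it must lie within $yG$, $G_w$ or $Gy'$, and $G_w$ is excluded because $G_w\notin K$. Thus $G_w\equiv G$, a contradiction.

So $G$ contains no $c$, and neither does any $G_w$. As $G$ is longer than $t$, it contains a $b$. Let $a^qb$ be a prefix of $G$ and $ba^p$ a suffix of $G$.

\smallskip\noindent\emph{Step 2: $G_w\equiv G$ if and only if $ba^p\,\theta(w)\,a^qb\in R_t$.} If this word is in $R_t$, then replacing $G$ by $G_w$ inside any word does not affect membership in $R_t$. An occurrence of a word of $cR_tc$ that meets $G$ or $G_w$ contains it entirely. Hence $G_w\equiv G$.

Conversely, assume that $G_w\equiv G$. By Step~1, we can choose $y,y'$ such that $yGy'$ is well-formed and projects into $cR_tc$. Then $yG_wy'$ is well-formed, belongs to $K$, and has only two letters $c$. So it projects into $cR_tc$, and its factor $ba^p\theta(w)a^qb$ is in $R_t$.

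Put $u_i=ba^p\theta(r_i)$, $\xi_i=\theta(x_i)$ and $v_i=\theta(s_i)a^qb$. We have shown that for all $i$ and all $0\le j\le2t'$,
\begin{equation}\label{eq:iff}
u_i\,\xi_i\cdots\xi_{i+j-1}\,v_{i+j}\in R_t\quad\Longleftrightarrow\quad j\in I_{t'}.
\end{equation}

\noindent\emph{Step 3: no $\xi_i$ contains $b$.} Suppose that $\xi_i=\xi'b\xi''$. Applying~\eqref{eq:iff} to $(i-1,t')$ gives $u_{i-1}\xi_{i-1}\xi'b\in R_t$. Applying it to $(i,1)$ gives $b\xi''v_{i+1}\in R_t$. Gluing these words at the letter $b$ yields $u_{i-1}\xi_{i-1}\xi_iv_{i+1}\in R_t$. This contradicts~\eqref{eq:iff}, since $2\notin I_{t'}$.

\smallskip\noindent\emph{Step 4: each $\xi_i$ is a single letter, and $t'=t$.} Let $\ell_i=|\xi_i|$. Let $p_i$ be the number of $a$'s after the last $b$ of $u_i$, and $q_i$ the number of $a$'s before the first $b$ of $v_i$. Put
\[
f(i,j)=p_i+\ell_i+\dots+\ell_{i+j-1}+q_{i+j}.
\]
Since $u_iv_i\in R_t$, all other runs of $a$'s in $u_i$ and $v_i$ have lengths in $I_t$. So~\eqref{eq:iff} says that $f(i,j)\in I_t$ exactly when $j\in I_{t'}$, for $0\le j\le 2t'$.

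Let $0\le j<j'\le t'$ and $i_0=i+j-t'$. Then
\[
f(i,j')-f(i,j)=f(i_0,\,t'+j'-j)-f(i_0,t').
\]
The right-hand side is nonzero, because its second term is in $I_t$ and its first is not. Thus $f(i,0)$, $f(i,1)$ and $f(i,t')$ are the three elements of $I_t$, in some order. One of them is $0$, so $p_i=0$. The mirror argument, applied to $f(i,0)$, $f(i-1,1)$ and $f(i-t',t')$, gives $q_i=0$.

We now have $0=f(i,0)\le f(i,1)=\ell_i\le f(i,t')$ for all $i$. Hence $\ell_i=1$ for all $i$, and $t=f(i,t')=t'$.

\smallskip\noindent\emph{Step 5: $d$ divides $n$.} For each $i\in\Z/n\Z$, the two-letter word $\xi_i\xi_{i+1}$ is a factor of the well-formed word $G$. Going once around $\Z/n\Z$ thus adds $n$ to the second component and returns to the same letter. So $n\equiv0\pmod d$. \qed

\subsection{When the machine does not halt}\label{sec:nohalt}

Assume that machine $t$ never halts, and suppose that $L'_t=\bigcup_{P\in\Pb}(P\cap\tau_\Pb^{-1}(H_P))$, with $\Pb\subseteq\Ds(A)$ and all $H_P$ in $\Cs$. There are a morphism $\eta$ into a finite group $\Gamma$ and an integer $k$ such that the class $[u]$ depends only on $\eta(u)$ and on the $\sim_{k,1}$-class of $u$. In case~(a), we may take the $k$ given by the hypothesis.

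Define a morphism $\varphi:B^*\to A^*$ by appending $b^{m-1}$ to each letter in case~(a), and $o^k$ in case~(b). Then $\dec(\varphi(y))=y$ for all $y$. Let $h=\eta\circ\varphi$. The words $\varphi(y)$ with $y\ne\varepsilon$ all end with the same $k$ letters. So for nonempty $y$, the class $[\varphi(y)]$ and the map $\delta_\Pb(\varphi(y),\cdot)$ depend only on $h(y)$.

Let $n=|\Gamma|$. Define a morphism $w\mapsto\overline w$ from $X_n^*$ to $B^*$ by
\[
\overline z=c^n,\qquad\overline{x_i}=a,\qquad\overline{r_i}=b^n(ab^n)^i,\qquad\overline{s_i}=(b^na)^{n-i}b^n\qquad(0\le i<n).
\]
The images of these words under $h$ are $1$, $h(a)$, $h(a)^i$ and $h(a)^{-i}$. Define $\theta:X_n^*\to(\Pb\times A)^*$ on letters by
\[
\theta(y)=\begin{cases}\delta_\Pb(\varphi(c^n),\varphi(\overline y))&\text{if $y=z$ or $y=r_i$,}\\ \delta_\Pb(\varphi(c^na^i),\varphi(\overline y))&\text{if $y=x_i$ or $y=s_i$.}\end{cases}
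\]
Let $w$ be any product of items and letters $z$. In $w$, the prefix $w'$ before a letter $z$ or $r_i$ satisfies $h(\overline{w'})=1$. The prefix before a letter $x_i$ or $s_i$ satisfies $h(\overline{w'})=h(a)^i$. With $P=[\varphi(c^n)]$, we obtain
\begin{equation}\label{eq:tag}
\varphi(c^n\overline w)\in P\qquad\text{and}\qquad\tau_\Pb(\varphi(c^n\overline w))=\tau_\Pb(\varphi(c^n))\,\theta(w).
\end{equation}

The syntactic monoid of $H_P$ satisfies $\Eq(t,n)$. Choose a product $g$ of good items, and then a product $e$ of words $zgwgz$ with $w$ bad, whose images in this monoid lie in the two kernels. Then $\theta(ezgze)$ and $\theta(e)$ are syntactically equivalent for $H_P$. By~\eqref{eq:tag}, the words
\[
u=\varphi(c^n\,\overline{ezgze})\qquad\text{and}\qquad v=\varphi(c^n\,\overline e)
\]
are both in $L'_t$ or both outside it.

Good items are mapped into $R_t$, which is closed under concatenation. So $\overline g\in R_t$, and $\dec(u)$ contains the factor $c\,\overline g\,c$. Hence $u\in L'_t$. On the other hand, every maximal nonempty $c$-free factor of $\dec(v)$ has the form $\overline g\,\overline w\,\overline g$ with $w$ bad. It contains $ba^jb$ for some $j\notin I_t$. Hence $v\notin L'_t$. This contradiction completes the proof of Theorem~\ref{thm:neg}.

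\subsection{The counterexample for $\omega$-words}\label{sec:negw}

For each alphabet $Y$, let $\Cs_\omega(Y)$ consist of the sets $HY^\omega$ with $H\in\Cs(Y)$ and $H=HY^*$. This class is admissible and closed under union. It is finite and computable on each alphabet, so it has decidable covering.

If machine $t$ halts, then $L'_tA^\omega\in\Cs_\omega\circ\Ds$ by~\eqref{eq:halt}, since $\psi^{-1}(K_{t,d})$ is an ideal. Suppose that it does not halt and that $L'_tA^\omega=\tau_\Pb^{-1}(H(\Pb\times A)^\omega)$ with $H$ as above. Construct $u$ and $v$ as in Section~\ref{sec:nohalt}, with $H$ in place of $H_P$.

The words $\tau_\Pb(u)$ and $\tau_\Pb(v)$ are syntactically equivalent for $H$, and the tail $\varphi(c)^\omega$ receives the same tags after $u$ as after $v$. So $u\,\varphi(c)^\omega$ and $v\,\varphi(c)^\omega$ are both in $L'_tA^\omega$ or both outside it. But only the first has a prefix in $L'_t$. Thus membership, and hence covering, is undecidable for $\Cs_\omega\circ\Ds$.

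\section{Conclusion}

For enrichments by suffixes and moduli, the range of the transfer theorem is now known, over both finite and infinite words. With unbounded suffixes, any decidable set of moduli can be added. With bounded suffixes, only finitely many moduli can be added.

We leave two questions open. First, our counterexample is built by diagonalization, and it says nothing about particular logics. We do not know whether covering for $\Sigma_n(<,\MOD)$ reduces to covering for $\Sigma_n(<)$ at every level. Theorem~\ref{thm:neg} shows that a proof would have to use more than the closure properties of a variety. Second, we do not know whether the quadratic delay for $\omega$-words can be made linear. In our proof, the quadratic term comes only from words that are locally periodic.

\end{document}
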